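\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\vspace{2ex}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\mathbf G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
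\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Lagrangian lattices and the second moment of the size of\\ the $2$-class group of monogenized cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bhargava, Shankar, and Swaminathan on monogenized cubic fields ordered by height: the size of the $2$-class group has second moment at most $3$ in the totally real case and at most $6$ in the complex case, and the size of the narrow $2$-class group has second moment at most $9$ in the totally real case. The proof parametrizes pairs of classes by Lagrangian sublattices of $\Z^2\otimes\Z^2\otimes\Z^2$. The symmetry among the three factors reduces the estimate in the cusp to a comparison of volumes. As in the original theorem, the bounds are equalities if a tail estimate holds.
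\end{abstract}

\section{Introduction}

In~\cite{BHS}, Bhargava, Hanke, and Shankar computed the mean size of the $2$-class group over cubic fields whose ring of integers comes with a chosen generator, and found that it exceeds the mean over all cubic fields; see Theorem~\ref{thm-prev}. Bhargava, Shankar, and Swaminathan~\cite{BSS2} later bounded the second moment in this family, by adapting their work~\cite{BSS1} on $2$-Selmer groups of elliptic curves. Their bounds for the ordinary class group match predictions of Siad and Venkatesh (see~\cite[\S1.3]{BSS2}). The totally real bound has since been used in~\cite{BSSS} to produce infinitely many cubic fields whose class group has $2$-rank exactly $1$.

This paper gives a short proof of these bounds, stated as Theorem~\ref{thm-main}, that uses no result of~\cite{BSS1} or~\cite{BSS2}. One argument treats both signatures, the narrow class group, and local conditions.

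\subsection{Monogenized cubic number fields}

A {\bf monogenized cubic field} is a cubic field $K$ together with an element $\alpha$ such that $\cO_K=\Z[\alpha]$, taken up to isomorphism and up to $\alpha\mapsto\alpha+m$ with $m\in\Z$. For a monic cubic $f=x^3+c_2x^2+c_1x+c_0$, put
\[
I=c_2^2-3c_1,\quad J=-2c_2^3+9c_2c_1-27c_0,\quad \Delta=(4I^3-J^2)/27,\quad H=\max\{|I|^3,J^2/4\}.
\]
The {\bf invariants} $(I,J)$ determine $f$ up to translation, and $H$ is its {\bf height}. A monic cubic $f$ over $R=\Z$ or $\Z_p$ is {\bf maximal} if $\Delta\ne0$ and $R[x]/(f)$ is a maximal order. We identify $(K,\alpha)$ with the invariants of the minimal polynomial of $\alpha$. In~\cite{BSS2}, $\alpha$ is also identified with $-\alpha$. This identification is two-to-one and changes no average.

A {\bf large collection} $\Sigma$ consists of nonempty compact open sets $\Sigma_p\subset\Z_p^2$ of invariants of maximal cubics, one for each prime $p$, such that for all large $p$ the set $\Sigma_p$ contains every pair with $p^2\nmid\Delta$. Allowing all maximal cubics gives the full family. Let $\cF^\pm(T)$ be the set of monogenized cubic fields with Galois group $S_3$ for which $H<T^6$, $\pm\Delta>0$, and $(I,J)\in\Sigma_p$ for every $p$. The squarefree sieve for $\Delta$ (see \cite[Theorem~3.17]{BS}) and Hilbert irreducibility give
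\begin{equation}\label{eq-fields}
\#\cF^\pm(T)\sim A^\pm\prod_p\Vol(\Sigma_p)\cdot T^5,
\end{equation}
where $A^\pm$ is the area of $\{(I,J)\in\R^2:H<1,\ \pm\Delta>0\}$.

\subsection{Main result}

Fix a large collection $\Sigma$. We consider three cases:
\begin{itemize}
\item[(a)] $\cF=\cF^+$ and $h(K)=\#\Cl(K)[2]$;
\item[(b)] $\cF=\cF^-$ and $h(K)=\#\Cl(K)[2]$;
\item[(c)] $\cF=\cF^+$ and $h(K)=\#\Cl^+(K)[2]$.
\end{itemize}
The first moments are known.\footnote{The averages in~\cite{BHS} also include cyclic cubic fields. These have density zero, so they can be omitted by Cauchy--Schwarz and the bound $O(T^5)$ in Proposition~\ref{prop-cusp}, which applies to them too.}

\begin{theorem}[{\cite[Theorem~7]{BHS}}]\label{thm-prev}
As $T\to\infty$, the mean of $h$ over $\cF(T)$ tends to $3/2$, $2$, and $5/2$ in cases {\rm(a)}, {\rm(b)}, and {\rm(c)}, respectively.
\end{theorem}

We prove the main theorem of~\cite{BSS2}, together with its extension to large collections.

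\begin{theorem}\label{thm-main}
As $T\to\infty$, the limit superior of the mean of $h^2$ over $\cF(T)$ is at most $3$, $6$, and $9$ in cases {\rm(a)}, {\rm(b)}, and {\rm(c)}, respectively. If the tail estimate~\eqref{eq-tail} holds, then the means converge to these values.
\end{theorem}

The tail estimate~\eqref{eq-tail} is the usual hypothesis of a squarefree sieve, stated for the points that we count. It remains a hypothesis here, and the upper bounds do not use it.

\subsection{Comparison to earlier work}

The proof in~\cite{BSS2} realizes the $2$-class group inside the $2$-Selmer group of an elliptic curve, handles the narrow class group by a quadratic twist and inclusion-exclusion, and then applies the counting method of~\cite{BSS1}. That method represents one class by a binary quartic form with leading coefficient $a$. Using a parametrization of Swaminathan~\cite{Sw}, it represents the other by a quaternary quadratic form which, for squarefree $a$, has rank at most $1$ modulo $a$. These forms are shown to equidistribute when $a$ is large and nearly squarefree. The other values of $a$ require a separate count of pairs of quadrics under $\SL_4(\Z)$.

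We keep two ideas from~\cite{BSS1}: our coordinates $(a,a\Theta)$ are a version of the pairs just described, and we also obtain the main term from their equidistribution. The new observation is that these are coordinates on one chart of the cone over a Lagrangian Grassmannian, on which $\PGL_2^3$ acts. In this model the parametrization comes from one explicit subspace, all $a$ are treated alike, and only qualitative equidistribution is needed.

Triples of binary quartics whose classes sum to zero were studied by Fisher~\cite{F} through $(2,2,2)$-forms. General $4$-dimensional spaces of $2\times2\times2$ cubes appear in work of Bhargava, Ho, and Kumar~\cite[\S14]{BHK}. Our use of Galois cohomology follows Bhargava and Gross~\cite{BG}, and our volume computation follows Bhargava and Shankar~\cite[\S3.4]{BS}. Lemma~\ref{lem-real} is an instance of the theory of minimal vectors~\cite{KN,RS}. Proposition~\ref{prop-equi} is an elementary relative of the known counts of rational points on flag varieties~\cite{FMT}.

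\subsection{The idea of the proof}

An elementary abelian $2$-group of order $h$ has $(h-1)(h-2)$ triples of nonzero elements with sum zero, and
\begin{equation}\label{eq-square}
h^2=3h-2+(h-1)(h-2).
\end{equation}
By Theorem~\ref{thm-prev}, it is enough to count such triples. In \S\ref{sec-param} we identify them with $\PGL_2(\Z)^3$-orbits of Lagrangian sublattices of $\Z^2\otimes\Z^2\otimes\Z^2$. Each lattice is the graph of a rational symmetric $4\times4$ matrix $\Theta$ of some denominator $a$, and for given $a$ there are at most $a^4$ possibilities for $\Theta$ modulo $1$.

In \S\ref{sec-count} we count the orbits. In the cusp, the symmetry lets us assume that the first factor of $\PGL_2^3$ is the deepest. Nine of the ten entries of $\Theta$ then range over at least a full period, so the trivial bound in each residue class suffices. In the main body, a Gauss sum shows that $\Theta$ equidistributes. In \S\ref{sec-proof} we conclude that the mean number of triples is at most $2^3\mu$. Here $2$ is the Tamagawa number of $\PGL_2$, and $\mu=\frac1{16},\frac14,\frac7{16}$ is a mass at the real place.

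\section{A parametrization of triples of classes by Lagrangian subspaces}\label{sec-param}

In this section we recall the facts we need about binary quartic forms (\S\ref{sec-quartics}), introduce the Lagrangian cone (\S\ref{sec-cone}), and classify its integral orbits (\S\ref{sec-orbits}). We write $G=\PGL_2$, $\bG=G^3$, and $\Gamma=\bG(\Z)$. When a prime $p$ is fixed, $\cO$ is the ring of integers of the maximal unramified extension $\Q_p^\ur$.

\subsection{Binary quartic forms and class groups}\label{sec-quartics}

Let $\GL_2$ act linearly on the module with basis $1,x$. We regard the fourth symmetric power as the space of {\bf quartics} $q=b_4x^4+\dots+b_0$, whose roots lie in $\PP^1$. Twisting by $\det^{-2}$ gives an action of $G$ on quartics. The invariants $I,J,\Delta,H$ of $q$ are those of its resolvent
\[
r_q=x^3+b_2x^2+(b_1b_3-4b_0b_4)x+(b_4b_1^2+b_0b_3^2-4b_0b_2b_4).
\]
They are the classical $G$-invariants, and $\Delta$ is the discriminant. A monic cubic $f$ is a quartic with a root at $\infty$, and $r_f=f$.

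Let $f$ be a monic cubic with $\Delta\neq0$ over a field $F$ of characteristic $0$. For each root $\alpha\in\overline F$ of $f$, let $s_\alpha$ be the linear map $1\mapsto x-\alpha$, $x-\alpha\mapsto f'(\alpha)$. It satisfies $s_\alpha^2=f'(\alpha)=-\det s_\alpha$.

\begin{lemma}\label{lem-quartic}
A quartic over $F$ with the invariants of $f$ lies in $G(F)f$ if and only if it has a root in $\PP^1(F)$. The stabilizer $E_f$ of $f$ in $G(\overline F)$ is the four-group consisting of $1$ and the three $s_\alpha$.
\end{lemma}
\begin{proof}
Moving the root to $\infty$ and rescaling $x$ gives a monic cubic with the invariants of $f$, hence a translate of $f$. The converse is clear. The map $s_\alpha$ exchanges the roots $\alpha$ and $\infty$, and it fixes $f$, as one checks after translating $\alpha$ to $0$. An element of $E_f$ fixing $\infty$ sends $f$ to $u^{-2}f(ux+m)$ for some $u,m$, which forces $u=1$ and $m=0$. So $E_f$ has no further elements.
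\end{proof}

\begin{lemma}\label{lem-unram}
Let $f\in\Z_p[x]$ be maximal. Then $E_f(\Q_p^\ur)\subset G(\cO)$, and every quartic $q$ over $\cO$ with the invariants of $f$ lies in $G(\cO)f$.
\end{lemma}
\begin{proof}
The ring $\cO[x]/(f)$ is a product of discrete valuation rings. A root $\alpha\in\cO$ therefore splits off a factor $\cO$, so $f'(\alpha)$ is a unit and $s_\alpha\in G(\cO)$.

A monic cubic over $\cO$ with the invariants of $f$ is a translate of $f$ by a difference of roots, hence by an element of $\cO$. This applies to $r_q$. Suppose that $q$ has no simple root modulo $p$. After acting by $G(\cO)$, we have $q\equiv b_2x^2$ or $q\equiv b_0\pmod p$. In both cases $r_q\in(p,x)^2$, which contradicts the regularity of $\cO[x]/(r_q)$. So $q$ has a simple root modulo $p$. Lift it by Hensel's lemma, move it to $\infty$, and rescale $x$ by a unit. This makes $q$ a monic cubic, and so an $\cO$-translate of $f$.
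\end{proof}

\begin{lemma}\label{lem-class}
Let $f\in\Z[x]$ be maximal and irreducible, let $K=\Q[x]/(f)$, and let $C_f\subset H^1(\Q,E_f)$ be the group of classes unramified at every prime. Then $\#C_f=\#\Cl^+(K)[2]$, and the subgroup of $C_f$ that is trivial over $\R$ has order $\#\Cl(K)[2]$.
\end{lemma}
\begin{proof}
The permutation module over $\F_2$ on the roots of $f$ is $E_f\oplus\F_2$. Shapiro's lemma gives
\[
H^1(\Q,E_f)\oplus\Hom(\Gal(\overline\Q/\Q),\F_2)=\Hom(\Gal(\overline\Q/K),\F_2),
\]
compatibly with restriction to inertia groups and to the real place. No nontrivial character over $\Q$ is unramified at every prime. The lemma now follows from class field theory for $K$.
\end{proof}

\subsection{Defining the Lagrangian cone}\label{sec-cone}

Let $U=\Z^2\otimes\Z^2\otimes\Z^2$, viewed as the polynomials of degree at most $1$ in each of $x,y,z$. Give the three factors the alternating forms with $\langle1,x\rangle=\langle1,y\rangle=\langle1,z\rangle=1$. Their product is a symplectic form on $U$. The {\bf Lagrangian cone} $\cL$ is the variety of nonzero vectors $\xi=u_1\wedge u_2\wedge u_3\wedge u_4$ in $\wedge^4U$ such that the $u_j$ span a Lagrangian subspace. Twisting the action of $\GL_2^3$ on $\wedge^4U$ by $(\det\gamma_1\det\gamma_2\det\gamma_3)^{-2}$ gives an action of $\bG$, defined over $\Z$, that preserves $\cL$.

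Let $W$ have basis $(e_1,e_2,e_3,e_4)=(1,y,z,yz)$, so that $U=xW\oplus W$. The coordinates of $u_1,\dots,u_4$ in this basis form a $4\times4$ matrix with entries linear in $x$. Define the quartic $q_1(\xi)$ to be \emph{half} of its determinant. Define $q_2(\xi)$ and $q_3(\xi)$ by permuting $x,y,z$ cyclically. Then $q_i(\gamma\xi)=\gamma_iq_i(\xi)$ for $\gamma\in\bG$. The invariants of $\xi$ are by definition those of $q_1(\xi)$. We write $\cL^\circ$ for the locus $\Delta\ne0$, and $\cL_f$ for the locus with the same invariants as $f$.

Let $a$ be the coefficient of $x^4$ in $2q_1(\xi)$. We call $\{a\neq0\}$ the {\bf chart}. On it, the Lagrangian is a graph:
\begin{equation}\label{eq-chart}
\xi=a\bigwedge_{j=1}^4(xe_j+\theta e_j),\qquad 2q_1(\xi)=a\det(x+\theta).
\end{equation}
Here $\theta$ is any endomorphism of $W$ that is self-adjoint for the symmetric form $\beta$ given by the product of the last two alternating forms. Thus $a$ and the symmetric matrix $\Theta=(\beta(\theta e_i,e_j))$ are coordinates on the chart. The matrix of $\beta$ is a signed permutation matrix. Hence \emph{the coordinates of $\xi$ in the standard basis of $\wedge^4U$ are, up to sign, $a$ times the minors of $\Theta$ of sizes $0,1,2,3,4$.}

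For $f=x^3+c_2x^2+c_1x+c_0$, put $\xi_f=u_1\wedge u_2\wedge u_3\wedge u_4$, where
\begin{equation}\label{eq-base}
u_1=x-y,\quad u_2=y-z,\quad u_3=xy+yz+zx+2c_2x+c_1,\quad u_4=xyz-c_1x-2c_0.
\end{equation}
These vectors are independent over every field. They span a Lagrangian $L_f$, because the only nonzero pairings of monomials are $\langle1,xyz\rangle=\langle yz,x\rangle=\langle zx,y\rangle=\langle xy,z\rangle=1$ and their transposes.

\begin{proposition}\label{prop-orbit}
We have $q_i(\xi_f)=f$ for $i=1,2,3$. If $F$ is algebraically closed of characteristic $0$ and $\Delta(f)\ne0$, then $\cL_f(F)=\bG(F)\xi_f$, and the stabilizer of $\xi_f$ is
\[
Z_f=\{(s_1,s_2,s_3)\in E_f^3:s_1s_2s_3=1\}.
\]
In particular, the three quartics of a point of $\cL^\circ$ have the same invariants.
\end{proposition}
\begin{proof}
We compute
\[
2q_1(\xi_f)=\det\begin{pmatrix}x&-1&0&0\\0&1&-1&0\\2c_2x+c_1&x&x&1\\-c_1x-2c_0&0&0&x\end{pmatrix}=2f.
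\]
In characteristic $0$, the space $L_f$ is spanned by $u_1$, $u_2$, and the symmetric elements of $U$ that restrict to $f'$ and $xf'-2f$ on $x=y=z$. So $L_f$ is compatible with simultaneous translation of $x,y,z$, and is stable under permuting them. A cyclic permutation has order $3$ and so fixes $\xi_f$. Hence $q_2(\xi_f)=q_3(\xi_f)=f$.

Let $\xi\in\cL_f(F)$. By Lemma~\ref{lem-quartic}, we can move $\xi$ and $\xi_f$ by the first factor of $\bG$ to two points of the chart with the same $q_1$. By~\eqref{eq-chart}, these points have the same $a$, and their operators $\theta$ have the same separable characteristic polynomial. Match orthonormal eigenbases of the two operators, changing one sign if necessary. This shows that they are conjugate under $\SO(\beta)$, which is the image of $\SL_2\times\SL_2$. So $\xi\in\bG(F)\xi_f$.

The stabilizer of $\xi_f$ lies in $E_f^3$. Let $\alpha$ be a root of $f$, and translate so that $\alpha=0$. Then $c_0=0$, and $s=s_\alpha$ is the map $1\mapsto x$, $x\mapsto c_1$. The element $(s,s,1)$ acts by
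\[
u_1\mapsto-c_1u_1,\qquad u_2\mapsto-u_4,\qquad u_3\mapsto c_1(u_3-2c_2u_1),\qquad u_4\mapsto-c_1^2u_2.
\]
It preserves $L_f$ and $q_1$, so it fixes $\xi_f$. Such elements and their cyclic shifts generate $Z_f$. The other cosets of $Z_f$ in $E_f^3$ are represented by the elements $(s,1,1)$, and $(s,1,1)u_1=c_1-xy\notin L_f$.
\end{proof}

Now let $F$ be any field of characteristic $0$ over which $f$ is defined. By Proposition~\ref{prop-orbit}, the usual twisting argument gives a bijection
\begin{equation}\label{eq-twist}
\bG(F)\backslash\cL_f(F)\longleftrightarrow\ker\big(H^1(F,Z_f)\to H^1(F,\bG)\big).
\end{equation}
Since $Z_f\simeq E_f^2$, a class in $H^1(F,Z_f)$ is a triple $(\sigma_1,\sigma_2,\sigma_3)$ in $H^1(F,E_f)$ with sum zero. Here $\sigma_i$ is the class of $q_i(\xi)$ as a twist of $f$. By Lemma~\ref{lem-quartic}, $\sigma_i=0$ exactly when $q_i(\xi)$ has a root in $\PP^1(F)$.

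\subsection{Results on integral orbits}\label{sec-orbits}

We call a point of $\cL$ over $\Q$, $\Q_p$, or $\Q_p^\ur$ {\bf integral} if $q_1,q_2,q_3$ have integral coefficients.

\begin{proposition}\label{prop-local}
Let $f\in\Z_p[x]$ be maximal.
\begin{itemize}
\item[{\rm(i)}] The integral points of $\cL_f(\Q_p^\ur)$ form the orbit $\bG(\cO)\xi_f$.
\item[{\rm(ii)}] An element of $\bG(\Q_p)$ that carries one integral point of $\cL_f(\Q_p)$ to another lies in $\bG(\Z_p)$.
\item[{\rm(iii)}] The $\bG(\Z_p)$-orbits of integral points of $\cL_f(\Q_p)$ correspond under~\eqref{eq-twist} to all the unramified classes in $H^1(\Q_p,Z_f)$. The sum of $1/\#\mathrm{Stab}$ over these orbits is $1$.
\end{itemize}
\end{proposition}
\begin{proof}
Points of $\bG(\cO)\xi_f$ are integral. Conversely, by Lemma~\ref{lem-unram} an integral point is $\bG(\cO)$-equivalent to a point $\xi$ with $q_i(\xi)=f$ for all $i$. By Proposition~\ref{prop-orbit}, $\xi=(s,1,1)\xi_f$ for a unique $s\in E_f$. Uniqueness shows that $s$ is defined over $\Q_p^\ur$, so $s\in G(\cO)$ by Lemma~\ref{lem-unram}. This proves (i). Part (ii) follows from (i), since $Z_f(\Q_p^\ur)\subset\bG(\cO)$.

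The integral points over $\Q_p^\ur$ thus form the coset space $\bG(\cO)/Z_f(\Q_p^\ur)$. Lang's theorem gives $H^1(\Gal(\Q_p^\ur/\Q_p),\bG(\cO))=1$. Taking Galois invariants, we find that the orbits in (iii) correspond to $H^1(\Gal(\Q_p^\ur/\Q_p),Z_f(\Q_p^\ur))$, the group of unramified classes. This group is the cokernel of $\mathrm{Frob}-1$ on the finite group $Z_f(\Q_p^\ur)$. Since $Z_f$ is abelian, every stabilizer is isomorphic to the kernel $Z_f(\Q_p)$, which has the same order.
\end{proof}

\begin{theorem}\label{thm-param}
Let $f\in\Z[x]$ be maximal and irreducible. The $\Gamma$-orbits of integral points of $\cL_f(\Q)$ correspond under~\eqref{eq-twist} to the triples in $C_f$ with sum zero. Their stabilizers are trivial.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop-local}, the class of an integral point is unramified at every prime, and it determines the $\Gamma$-orbit. Conversely, take a class that is unramified at every prime. Its image in $H^1(\Q,\bG)$ is a triple of quaternion algebras. These split at every prime by Proposition~\ref{prop-local}(iii), and therefore split over $\Q$. So the class comes from a point $\xi\in\cL_f(\Q)$.

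For each $p$, choose $\gamma_p\in\bG(\Q_p)$ such that $\gamma_p\xi$ is integral, taking $\gamma_p=1$ for almost all $p$. Since $\PGL_2$ has class number one, some $\gamma\in\bG(\Q)$ lies in $\bG(\Z_p)\gamma_p$ for every $p$. Then $\gamma\xi$ is integral. Finally, $Z_f(\Q)=1$ because $f$ is irreducible.
\end{proof}

We call a point of $\cL(\Q)$ {\bf admissible} if it is integral, it has the invariants of a maximal irreducible cubic, and none of its three quartics has a root in $\PP^1(\Q)$. Admissible orbits correspond to triples of \emph{nonzero} classes. Admissibility is preserved by $\Gamma$ and by cyclic permutations of $x,y,z$.

Write $\Sym_4$ for the symmetric $4\times4$ matrices. For $n\geq1$, put
\[
\cC(n)=\{\lambda vv^t/n:\lambda\in(\Z/n\Z)^\times,\ v\in(\Z/n\Z)^4\text{ primitive}\}\subset\Sym_4(\Q/\Z).
\]
Each element arises from exactly $\varphi(n)$ pairs $(\lambda,v)$, so $\#\cC(n)=n^4\prod_{p\mid n}(1-p^{-4})$.

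\begin{lemma}\label{lem-cyclic}
An admissible point lies in the chart, and satisfies $a\in\Z$ and $(\Theta\bmod1)\in\cC(|a|)$. Conversely, a point of the chart with these two properties is a primitive vector of $\wedge^4U$.
\end{lemma}
\begin{proof}
For a rational point of the chart, let $\Lambda=\{w\in W:\theta w\in W\}$. The Lagrangian meets $U$ in the lattice $\{xw+\theta w:w\in\Lambda\}$, so $\xi$ is primitive exactly when $|a|=[W:\Lambda]$. The matrix $\Theta$ induces a nondegenerate symmetric pairing on $W/\Lambda$ with values in $\Q/\Z$. Hence $(\Theta\bmod1)\in\cC(n)$ exactly when $W/\Lambda$ is cyclic of order $n$. This proves the converse.

Now let $\xi$ be admissible. Then $a\ne0$, since $\infty$ is not a root of $q_1$. For every $p$ we have $\xi\in\bG(\cO)\xi_f$, so $\xi$ is primitive. To see that $W/\Lambda$ is cyclic, we must show that evaluation at $x=\infty$, meaning the coefficient of $x$, has rank at least $3$ on the Lagrangian modulo every $p$. It suffices to check this for $L_f$ at every point $x\in\PP^1(\overline\F_p)$. At a finite point, $u_1,u_2,u_3$ remain independent. At $\infty$, the vectors $u_1,u_3,u_4$ become $1$, $y+z+2c_2$, and $yz-c_1$.
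\end{proof}

\section{Counting Lagrangian lattices of bounded height}\label{sec-count}

In this section we bound the number of admissible orbits in the cusp (\S\ref{sec-cusp}), prove equidistribution in the main body (\S\ref{sec-body}), and compute the resulting volume (\S\ref{sec-mass}). Let $\|\cdot\|$ be the Hermitian norm on $\wedge^4U\otimes\C$ for which the standard basis is orthonormal. It is invariant under $\SU(2)^3$.

\subsection{The case of the cusp}\label{sec-cusp}

\begin{lemma}\label{lem-real}
Every $\xi\in\cL^\circ(\R)$ with $H(\xi)\le T^6$ is $\SL_2(\R)^3$-equivalent to a point of norm $O(T)$.
\end{lemma}
\begin{proof}
By scaling we may take $T=1$. Proposition~\ref{prop-orbit}, applied to $f=x^3-Ix/3-J/27$, gives $\gamma\in\SL_2(\C)^3$ with $\|\gamma\xi\|\ll1$. Put $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For each $j$, choose $\rho_j\in\SL_2(\R)$ such that the real part of $\gamma_j^*\gamma_j$ is a multiple of $\rho_j^t\rho_j$. Since $\rho_j^tw\rho_j=w$, we have $\gamma_j^*\gamma_j=\rho_j^t\exp(2i\tau_jw)\rho_j$ for some $\tau_j\in\R$. That is, $\gamma_j\in\SU(2)\exp(i\tau_jw)\rho_j$.

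Thus $\|e^{iB}\eta\|\ll1$, where $\eta=\rho\xi$ is real and $B$ is a real skew-symmetric operator. Complex conjugation gives $\|e^{-iB}\eta\|=\|e^{iB}\eta\|$. As $e^{iB}$ is Hermitian, $\|\eta\|^2=(e^{iB}\eta,e^{-iB}\eta)\le\|e^{iB}\eta\|^2\ll1$.
\end{proof}

For $t=(t_1,t_2,t_3)$, let $d(t)\in\SL_2(\R)^3$ act on the first factor by $1\mapsto t_1$, $x\mapsto x/t_1$, and likewise on the other two.

\begin{lemma}\label{lem-box}
Let $t_1\ge t_2,t_3\ge1$, and let $a$ be a nonzero integer. The number of points $\xi=(a,\Theta)$ with $(\Theta\bmod1)\in\cC(|a|)$ and $\|d(t)^{-1}\xi\|\le T$ is
\[
\ll T^4t_1^4\max\{1,(t_2t_3/t_1)^2\},
\]
and it is zero unless $|a|\le Tt_1^{-4}$.
\end{lemma}
\begin{proof}
The point $d(t)^{-1}\xi$ has coordinates $(t_1^4a,\Theta')$, where
\[
\Theta'_{ij}=t_1^{-2}d_id_j\Theta_{ij},\qquad(d_1,d_2,d_3,d_4)=(t_2t_3,\ t_3/t_2,\ t_2/t_3,\ 1/(t_2t_3)).
\]
Put $R=T/(t_1^4|a|)$. Then $\Theta'$ lies in the set $\Omega_R$ of real symmetric matrices whose minors of sizes $0,\dots,4$ all have absolute value at most $R$. The empty minor gives $R\ge1$, which is the last assertion.

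We claim that $\Vol(\Omega_R)\ll R^4$. Order the eigenvalues so that $|\lambda_1|\ge\dots\ge|\lambda_4|$, and put $\pi_k=\lambda_1\cdots\lambda_k$. On $\Omega_R$ we have $|\pi_k|\ll R$. The density of Lebesgue measure in the eigenvalues is a constant times
\[
\prod_{i<j}|\lambda_i-\lambda_j|\,d\lambda\ll|\lambda_1^3\lambda_2^2\lambda_3|\,d\lambda=d\pi_1\,d\pi_2\,d\pi_3\,d\pi_4,
\]
and the claim follows.

Fix $\Theta$ modulo $1$. Then $\Theta'$ runs over a translate of a rectangular lattice, with ten spacings $\ell_{ij}=t_1^{-2}d_id_j$ for $i\le j$. Their product is $t_1^{-20}$. Because $t_1\ge t_2,t_3$, all of them are at most $1$, except possibly $\ell_{11}=(t_2t_3/t_1)^2$. Centre a box with sides $\min\{1,\ell_{ij}\}$ at each point $\Theta'\in\Omega_R$. These boxes are disjoint. Expanding the minors of a sum shows that they lie in $\Omega_{CR}$ for an absolute constant $C$. So there are $O(R^4t_1^{20}\max\{1,\ell_{11}\})$ points in each class. There are at most $a^4$ classes, and the lemma follows.
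\end{proof}

\begin{proposition}\label{prop-cusp}
There are $O(T^5)$ admissible $\Gamma$-orbits of height less than $T^6$. For each $M\geq 1$, all but $O(T^5/M^2)$ of them contain a point of norm $O_M(T)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-real} and reduction theory for $\SL_2(\Z)$, each orbit contains a point $\xi$ with $\|d(t)^{-1}\xi\|\ll T$, where each $t_i\ge1$ is a power of $2$. By the cyclic symmetry, it suffices to count the orbits with $t_1\ge t_2,t_3$.

Let $n(m)$ be translation of $(x,y,z)$ by $m=(m_1,m_2,m_3)$. Then $d(t)^{-1}n(m)d(t)$ is translation by $(m_i/t_i^2)_i$. So the points $n(m)\xi$ with integers $0\le m_i<t_i^2$ satisfy the same bound as $\xi$, up to a constant. These $(t_1t_2t_3)^2$ points are distinct, because stabilizers are trivial. Apply Lemmas~\ref{lem-cyclic} and~\ref{lem-box}, and sum over $0<|a|\ll Tt_1^{-4}$. The number of orbits with given $t$ is then
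\[
\ll\frac{T^5\max\{1,(t_2t_3/t_1)^2\}}{(t_1t_2t_3)^2}\le T^5\big((t_1t_2t_3)^{-2}+t_1^{-4}\big).
\]
The sum of this over powers of $2$ with $t_1\ge M$ and $1\le t_2,t_3\le t_1$ is $O(T^5/M^2)$. Taking $M=1$ gives the first assertion. If $t_1<M$, then $\|\xi\|\ll_MT$.
\end{proof}

\subsection{The case of the main body}\label{sec-body}

Let $S$ be a finite set of primes, possibly empty. Write $\Z_S=\Z[1/p:p\in S]$ and $\Q_S=\R\times\prod_{p\in S}\Q_p$, and let $|\cdot|_S$ be the product of the absolute values on $\Q_S$. For nonzero $a\in\Z_S$, the number $|a|_S$ is the part of $|a|$ prime to $S$. Let $\cR_S$ be the set of rational points $(a,\Theta)$ of the chart with
\[
a\in\Z_S,\qquad\Theta\in\cC(|a|_S)+\Sym_4(\Z_S).
\]
By Lemma~\ref{lem-cyclic}, $\cR_S$ contains every admissible point. The proof of that lemma also shows that the points of $\cR_S$ are primitive vectors at each $p\notin S$.

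On the chart we use the form $\omega=a^4\,da\wedge d\Theta$ and its measure $|\omega|$. For $\xi\in\cL(\Q_S)$, we write $\xi/T$ for the point obtained by dividing only the real component by $T$. In coordinates it is $(a/T,\Theta)$.

\begin{proposition}\label{prop-equi}
Let $\Phi\ge0$ be continuous with compact support in $\Q_S^\times\times\Sym_4(\Q_S)$, and put $\kappa_S=\prod_{p\notin S}(1-p^{-4})$. As $T\to\infty$,
\[
\kappa_S\int\Phi\,|\omega|+o(1)\ \le\ T^{-5}\sum_{\xi\in\cR_S}\Phi(\xi/T)\ \le\ \int\Phi\,|\omega|+o(1).
\]
\end{proposition}
\begin{proof}
We first show that $\cC(n)$ equidistributes in the compact group $\Sym_4(\Q_S)/\Sym_4(\Z_S)$, of volume $1$, as $n\to\infty$ through integers prime to $S$. A nontrivial character of this group takes the value $e^{2\pi i\lambda Q(v)/n}$ at $\lambda vv^t/n$, for a fixed nonzero quadratic form $Q$ over $\Z_S$. The usual estimate for Gauss sums shows that the mean of $e^{2\pi i\lambda'Q(v)/m}$ over all $v\bmod m$ is $O_Q(m^{-1/2})$ when $m\mid n$ and $(\lambda',m)=1$. By M\"obius inversion,
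\[
\sum_{v\text{ primitive}}e^{2\pi i\lambda Q(v)/n}\ll_Q\sum_{k\mid n}(n/k)^4(n/k^2)^{-1/2}\ll n^{7/2}.
\]
There are $\gg n^4$ primitive vectors, so Weyl's criterion applies.

Only $O(T)$ values of $a$ contribute to the sum, and for each of them $n=|a|_S=T|a/T|_S\asymp T$. The periodizations of the functions $\Phi(a/T,\cdot)$ form a bounded equicontinuous family. So the sum over $\Theta$ is
\[
\#\cC(n)\Big(\int\Phi(a/T,\Theta)\,d\Theta+o(1)\Big),
\]
uniformly in $a$. Moreover $\kappa_Sn^4\le\#\cC(n)\le n^4$. Finally, $T^{-1}\sum_a|a/T|_S^4\int\Phi(a/T,\Theta)\,d\Theta$ is a Riemann sum that tends to $\int\Phi\,|\omega|$.
\end{proof}

\begin{lemma}\label{lem-compact}
For each $\varepsilon>0$ there is a compact set $D\subset\cL^\circ(\R)$ such that, for all large $T$, at most $\varepsilon T^5$ admissible orbits of height less than $T^6$ fail to meet $TD$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop-cusp}, for some $M$ all but $\varepsilon T^5/3$ of the orbits contain a point with $\|\xi\|\le MT$. By Lemma~\ref{lem-box} with $t=(1,1,1)$, for some $\eta>0$ at most $\varepsilon T^5/3$ of these points have $|a|\le\eta T$. For the other points, $\xi/T$ lies in a fixed compact subset of the chart, in which $\Delta=0$ has measure zero. By Proposition~\ref{prop-equi} with $S=\varnothing$, for some $\delta>0$ at most $\varepsilon T^5/3$ of them have $|\Delta(\xi/T)|\le\delta$. Take $D=\{\xi:\|\xi\|\le M,\ |\Delta(\xi)|\ge\delta\}$.
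\end{proof}

\subsection{The local masses}\label{sec-mass}

Let $d\gamma$ be an invariant top form on $\bG$ that generates these forms over $\Z$. It gives $\Vol(\bG(\Z_p))=(1-p^{-2})^3$ and $\Vol(\Gamma\backslash\bG(\R))=(2\zeta(2))^3$; see~\cite{BS}.

\begin{lemma}\label{lem-jac}
The form $\omega$ extends to a $\bG$-invariant form on the locus $q_1\ne0$. Its pullback under $(\gamma,I,J)\mapsto\gamma\xi_f$, where $f=x^3-Ix/3-J/27$, is $c\,d\gamma\wedge dI\wedge dJ$ for a constant $c\in\Q^\times$.
\end{lemma}
\begin{proof}
The last two factors of $\bG$ fix $a$ and act on $\Theta$ with determinant $1$. Over $\C$, the first factor is generated by the maps $(a,\theta)\mapsto(a,\theta+m)$ and $(a,\theta)\mapsto(a\det\theta,-\theta^{-1})$. These preserve $\omega$ up to sign, since inversion on $\Sym_4$ has Jacobian $\pm\det^{-5}$. As $G(\C)$ has no nontrivial characters, $\omega$ is invariant. The translates of the chart cover the locus $q_1\ne0$, so $\omega$ extends to it.

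By invariance, the pullback has the stated form with $c\in\Q[I,J]$. We have $c\neq0$ because the map is dominant. Scaling $\xi$ by $\lambda$ commutes with $\bG$, and multiplies both $\omega$ and $dI\wedge dJ$ by $\lambda^5$. Hence $c(\lambda^2I,\lambda^3J)=c(I,J)$, and $c$ is constant.
\end{proof}

Let $Y_p$ be the set of integral points of $\cL(\Q_p)$ with invariants in $\Sigma_p$. It is open and closed, and it is compact because it consists of primitive vectors by Proposition~\ref{prop-local}(i). Integrating over the fibres of $(I,J)$ by Lemma~\ref{lem-jac}, and applying Proposition~\ref{prop-local}(iii), we get
\begin{equation}\label{eq-pmass}
\Vol(Y_p)=|c|_p(1-p^{-2})^3\Vol(\Sigma_p).
\end{equation}

Let $Y_\infty\subset\cL^\circ(\R)$ be the locus where $\Delta$ has the sign of the family $\cF$. In case (a), we also require each $q_i$ to have a real root. In every case, $Y_\infty$ is open and closed in $\cL^\circ(\R)$. Let $\mu$ be the number of $\bG(\R)$-orbits in $Y_\infty\cap\cL_f$ divided by $\#Z_f(\R)$. We compute it from~\eqref{eq-twist}.
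\begin{itemize}
\item In case (a), only the triple $(0,0,0)$ occurs and $\#Z_f(\R)=16$. So $\mu=1/16$.
\item In case (b), $H^1(\R,E_f)=0$ and $\#Z_f(\R)=4$. So $\mu=1/4$.
\item In case (c), $H^1(\R,E_f)=E_f$. The class $s_\alpha$ is trivial in $H^1(\R,G)$ exactly when $s_\alpha^2=f'(\alpha)$ is positive, which excludes only the middle root. The triples with sum zero that avoid this class are $(0,0,0)$ and the permutations of $(0,s,s)$ for two values of $s$. So $\mu=7/16$.
\end{itemize}

Put $Y_S=Y_\infty\times\prod_{p\in S}Y_p$. The group $\Gamma$ acts properly on $Y_S$, because $G(\R)$ acts properly on quartics with distinct roots. It acts freely outside a null set. By Lemma~\ref{lem-jac} and~\eqref{eq-pmass}, the part of $\Gamma\backslash Y_S$ whose real component has $H<1$ has volume
\[
v_S=|c|_S\cdot\mu A^\pm\Big(2\zeta(2)\prod_{p\in S}(1-p^{-2})\Big)^3\prod_{p\in S}\Vol(\Sigma_p).
\]
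Take $S$ to be the set of primes up to $P$. By the product formula,
\begin{equation}\label{eq-volume}
\lim_{P\to\infty}v_S=v,\qquad\text{where}\quad v=8\mu\cdot A^\pm\prod_p\Vol(\Sigma_p).
\end{equation}

\section{The second moment}\label{sec-proof}

In this section we prove the upper bounds of Theorem~\ref{thm-main} (\S\ref{sec-upper}), and then the conditional equalities (\S\ref{sec-lower}). Throughout, $S$ is the set of primes up to $P$. Put
\[
N(T)=\sum_{K\in\cF(T)}(h(K)-1)(h(K)-2).
\]
By Lemma~\ref{lem-class} and Theorem~\ref{thm-param}, $N(T)$ is the number of admissible $\Gamma$-orbits in $Y_\infty$ with invariants in $\cF(T)$.

We pass from orbits to points as follows. Let $\Psi\ge0$ be a continuous function of compact support on $\Gamma\backslash Y_S$. Finitely many nonzero quartics have only finitely many roots in $\PP^1(\Q)$, so every point of $Y_S$ has a $\Gamma$-translate with $a\in\Q_S^\times$. By compactness, there is a continuous function $\Phi_0\ge0$ with compact support in $Y_S\cap\{a\in\Q_S^\times\}$ such that $\sum_{\gamma\in\Gamma}\Phi_0\circ\gamma>0$ on the support of $\Psi$. Then $\Phi=\Psi\Phi_0/\sum_\gamma\Phi_0\circ\gamma$, extended by zero, satisfies the hypotheses of Proposition~\ref{prop-equi}, and
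\begin{equation}\label{eq-unfold}
\sum_{\gamma\in\Gamma}\Phi\circ\gamma=\Psi,\qquad\int\Phi\,|\omega|=\int_{\Gamma\backslash Y_S}\Psi\,|\omega|.
\end{equation}

\subsection{The proof of the upper bounds in Theorem~\ref{thm-main}}\label{sec-upper}

Fix $\varepsilon>0$, and take $D$ from Lemma~\ref{lem-compact}. Choose $0\le\Psi\le1$, supported where $H<1+\varepsilon$, and equal to $1$ on the compact set
\[
\{\xi\in D\cap Y_\infty:H(\xi)\le1\}\times\prod_{p\in S}Y_p.
\]
Consider an orbit that is counted by $N(T)$ and meets $TD$. It lies in $\cR_S$ and has trivial stabilizers, so it contributes exactly $1$ to $\sum_{\xi\in\cR_S}\Phi(\xi/T)$. Proposition~\ref{prop-equi} and~\eqref{eq-unfold} now give
\[
\limsup_{T\to\infty}T^{-5}N(T)\le\varepsilon+(1+\varepsilon)^{5/6}v_S.
\]
Let $\varepsilon\to0$ and $P\to\infty$. By~\eqref{eq-volume} and~\eqref{eq-fields}, the mean of $(h-1)(h-2)$ has limit superior at most $8\mu$. By~\eqref{eq-square} and Theorem~\ref{thm-prev}, the second moments in cases (a), (b), and (c) are at most
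\[
3\cdot\tfrac32-2+\tfrac8{16}=3,\qquad3\cdot2-2+\tfrac84=6,\qquad3\cdot\tfrac52-2+\tfrac{56}{16}=9.
\]
This proves the upper bounds. \hfill$\Box$

\subsection{The proof of the conditional equalities in Theorem~\ref{thm-main}}\label{sec-lower}

Let $N_P(T)$ be the number of integral points $\xi\in\cL^\circ(\Q)$ with $\|\xi\|\le T$ such that $\xi$ is primitive in $\wedge^4U$, no $q_i(\xi)$ has a rational root, and $p^2\mid\Delta(\xi)$ for some prime $p>P$. The {\bf tail estimate} is the assertion that
\begin{equation}\label{eq-tail}
\lim_{P\to\infty}\limsup_{T\to\infty}T^{-5}N_P(T)=0.
\end{equation}
Assume it. By the calculation in \S\ref{sec-upper}, it suffices to show that $\liminf T^{-5}N(T)\ge v$.

We first impose local conditions that force irreducibility. Let $Y_p^0\subset Y_p$ be the subset on which the cubic $f$ with the given invariants is irreducible modulo $p$. For $i=1,2,3$, let $Y_p^i$ be the subset on which $f$ has an irreducible quadratic factor modulo $p$ and $q_i$ has no root in $\PP^1(\Q_p)$. Over such a cubic there are four orbits of equal mass, and two of them have $\sigma_i\ne0$. So the relative measures of $Y_p^0$ and $Y_p^i$ tend to $1/3$ and $1/4$ as $p\to\infty$.

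Let $Y'\subset\prod_{p\in S}Y_p$ be the set of points such that, for each $j\in\{0,1,2,3\}$, some component lies in $Y_p^j$. It is open, closed, and $\Gamma$-invariant, and its relative measure tends to $1$ as $P\to\infty$. For a rational point lying in $Y'$, the cubic $f$ has Galois group $S_3$ and no $q_i$ has a rational root.

Fix $\varepsilon>0$. Choose a continuous function $0\le\Psi_\infty\le1$ on $\Gamma\backslash Y_\infty$ with compact support in $\{H<1\}$, whose integral is at least $1-\varepsilon$ times the volume of that region. Every orbit in its support contains a point of norm at most $M$, for some $M$ independent of $P$. Put $\Psi=\Psi_\infty\cdot\mathbf 1_{Y'}$. For all large $P$, Proposition~\ref{prop-equi}, \eqref{eq-volume}, and~\eqref{eq-unfold} give
\[
\liminf_{T\to\infty}T^{-5}\sum_{\xi\in\cR_S}\Phi(\xi/T)\ge(1-2\varepsilon)v.
\]
Each $\Gamma$-orbit contributes at most $1$ to this sum. A contributing point is primitive and integral at each $p\in S$, because it lies in $Y_p$. It is primitive at each $p\notin S$ because it lies in $\cR_S$, and it is then integral there because $p$ is odd. Since $\Sigma$ is large and $P$ is large, its orbit is counted by $N(T)$ unless $p^2\mid\Delta$ for some $p>P$. There are at most $N_P(MT)$ orbits of the latter kind. Letting $P\to\infty$ in~\eqref{eq-tail}, and then $\varepsilon\to0$, gives $\liminf T^{-5}N(T)\ge v$. This completes the proof of Theorem~\ref{thm-main}. \hfill$\Box$

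\end{document}
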